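\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{maintheorem}{Main Theorem}

\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Lifting quasi-excellence without local uniformization}
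\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ideal-adic completion, lifting problem, quasi-excellent ring, valuation ring, symbolic square}

\begin{abstract}
We give a short proof of the theorem of Nishimura--Nishimura and Gabber that an $I$-adically complete Noetherian ring is quasi-excellent as soon as its quotient by $I$ is. The proof uses neither resolution of singularities nor weak local uniformization, and it quotes no earlier lifting theorem.
\end{abstract}

\maketitle

\section{Introduction}

All rings below are commutative with unit. Our purpose is to give a simpler proof of the following result (see Theorem~\ref{main}).

\begin{maintheorem}[Nishimura--Nishimura, Gabber]\label{MT1}
If a Noetherian ring $A$ is complete with respect to an ideal $I$ and $A/I$ is quasi-excellent, then $A$ is quasi-excellent.
\end{maintheorem}

The question goes back to Grothendieck \cite[(7.4.8)]{EGA}. Nishimura and Nishimura \cite{NN} answered it for $\mathbb{Q}$-algebras by means of Hironaka's theorem. Gabber obtained the general case from his weak local uniformization theorem \cite{ILO}, and Kurano and Shimomoto \cite{KS} wrote out the argument. It is the only proof of the general case that we know of; see \cite{Ik} for a recent account. Besides uniformization, it quotes Rotthaus' Hilfssatz and the lifting theorems of Marot, Rotthaus and Nishimura--Nishimura.

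We quote none of these. Beyond textbook commutative algebra we need two results. One is Andr\'e's theorem on the localization of formal smoothness, which already underlies Rotthaus' work. The other is a theorem of Gabber and Ramero on differentials of valuation rings, which belongs to pure valuation theory.

The new point is that a valuation need not be given a regular model. Consider a map from a polynomial ring $P$ over $A$ to a valuation ring, with kernel $\fa$ and center $\fn$. All that we require is the inequality
\[
\edim\,(P/\fa^{(2)})_\fn\le \Ht\fn .
\]
It spreads out along $V(\fn)$ just as regularity does, and a dimension count shows that it forces regularity at the primes where it is needed. Unlike regularity of $P/\fa$, it can be achieved by diagonalizing a Jacobian matrix.

As in \cite{KS}, the theorem has the following consequence (see Appendix~\ref{app}).

\begin{maintheorem}\label{MT2}
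Quasi-excellence and excellence both pass from a ring to its ideal-adic completions and to its formal power series rings in finitely many variables.
\end{maintheorem}

The paper is arranged as follows.

In \S~\ref{notation}, we set up notation and state the results that we quote.

In \S~\ref{substitute}, we prove that the above inequality can be achieved.

In \S~\ref{BR}, we deduce a statement of Brodmann--Rotthaus type, which controls the singularities of completions uniformly along a closed subset.

In \S~\ref{lifting}, we prove Main Theorem~\ref{MT1}. The plan of that section comes from \cite{Ro80}, \cite{NN} and \cite{KS}. Appendix~\ref{app} records in detail what we owe to earlier work.

\section{Notation and conventions}\label{notation}

We write $V(I)$ for the set of primes containing $I$, $\kappa(\fp)$ for the residue field at $\fp$, $\fp^{(n)}$ for symbolic powers, and $Q(A)$ for the fraction field of a domain. A local ring $R$ has maximal ideal $\fm_R$, completion $\wh R$ and embedding dimension $\edim R$. We put $\Omega_R=\Omega_{R/\mathbb Z}$ and $\Der(R)=\operatorname{Hom}_R(\Omega_R,R)$, and $\LL$ denotes the cotangent complex. An \emph{extension} of valuation rings is an injective local homomorphism, and fields count as valuation rings. Over a valuation ring, torsion-free modules are flat.

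Our terminology for $G$-rings, $J_2$-rings, Nagata rings and (quasi-)excellent rings is that of \cite{Ma80}. Complete Noetherian local rings are excellent. Quasi-excellent rings are Nagata, and algebras of finite type over them are quasi-excellent. We also use the following classical facts.

\begin{itemize}
\item[(F1)] A Noetherian ring $A$ is a $G$-ring if $A_\fm\to\wh{A_\fm}$ is regular for all maximal ideals $\fm$. It is a $J_2$-ring if, for every prime $\fp$, every finite extension of $\kappa(\fp)$ is the fraction field of a finite $A/\fp$-algebra whose regular locus contains a non-empty open set \cite[Theorems 75 and 73]{Ma80}. In particular, $A$ is quasi-excellent if every $A/\fp$ is.
\item[(F2)] If $R\to R'$ is regular, then $H_1(\LL_{R'/R}\otimes M)=0$ for every $R'$-module $M$, and $\Omega_{R'/R}$ is flat \cite[Suppl\'ement, Th\'eor\`eme 30]{An1}. Moreover, $R'$ is regular, normal or reduced at a prime exactly when $R$ is so at its contraction \cite[\S 23]{Ma86}.
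\item[(F3)] (Mori--Nagata) The integral closure of a Noetherian domain $A$ in a finite extension of $Q(A)$ is a Krull domain, and its residue fields are finite over those of $A$ \cite[(33.10)]{Na}.
\item[(F4)] (Nagata's Jacobian criterion) Let $\fq$ be a prime of $S=k[[X_1,\dots,X_n]]$, where $k$ is a field. The matrix $(\partial f\bmod \fq)_{\partial\in\Der(S),\,f\in\fq}$ has rank $\Ht\fq$ \cite[Theorem 30.10]{Ma86}.
\end{itemize}

Here are the two further results.

\begin{theorem}[Andr\'e \cite{An2}]\label{Andre}
A flat local homomorphism $R\to R'$ of Noetherian local rings is regular, provided that $R$ is quasi-excellent and the closed fiber is geometrically regular.
\end{theorem}

\begin{theorem}[Gabber--Ramero {\cite[6.5.12, 6.5.20, 6.5.21]{GR}}]\label{GR}
Let $W\subset W'$ be an extension of valuation rings.
\begin{enumerate}
\item If $Q(W)$ is perfect, then $H_i(\LL_{W'/W})=0$ for $i>0$.
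\item If $Q(W)$ is algebraically closed, then $\Omega_{W'/W}$ is torsion-free.
\end{enumerate}
\end{theorem}

\section{A substitute for weak local uniformization}\label{substitute}

This section is devoted to the following theorem.

\begin{theorem}\label{square}
Let $A$ be a Noetherian local ring such that $\wh A$ is a domain and $A\to\wh A$ is regular. Let $W$ be a valuation ring that dominates $A$ and has algebraically closed fraction field. Then there is an $A$-algebra map $\varphi\colon P=A[T_1,\dots,T_r]\to W$ such that $\fa=\ker\varphi$ and $\fn=\varphi^{-1}(\fm_W)$ satisfy
\[
\edim\,(P/\fa^{(2)})_\fn\le\Ht\fn .
\]
\end{theorem}

For example, let $A=k[[t^2,t^3]]$ with $2\neq0$ in $k$, and let $\varphi(T)=t$. Then $\fa^{(2)}$ contains $(T-t)^2(T+2t)=T^3-3t^2T+2t^3$. This element, $t^2$ and $T$ generate $\fn$.

We need three lemmas. In the first two, $S=C[[X_1,\dots,X_n]]$, where $C$ is a field or a Cohen ring. The module $\Omega_S$ is flat by (F2), since $S$ is regular over $\mathbb Q$, $\mathbb F_\ell$ or $\mathbb Z_{(\ell)}$. Each $\partial\in\Der(S)$ defines a linear form on $\Omega_S\otimes_SO$ for any $S$-algebra $O$.

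\begin{lemma}\label{jacobian}
Let $\fq$ be a prime of $S$, and let $K$ be a field containing $\kappa(\fq)$.
\begin{enumerate}
\item If $S$ and $S/\fq$ have the same characteristic, then the matrix in \textup{(F4)} has rank $\Ht\fq$.
\item Let $0\ne\omega\in\Omega_S\otimes K$. Assume that $K$ has positive characteristic, or that $\omega$ maps to zero in $\Omega_K$. Then $\partial(\omega)\neq0$ for some $\partial\in\Der(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S_\fq$ is regular, the $K$-span of $d\fq$ has dimension at most $\Ht\fq$.

(1) By (F4), we may assume that $C$ is a Cohen ring. Then $S/\fq$ is finite over a subring $C[[y_1,\dots,y_d]]$ with $d=n-\Ht\fq$. A $\kappa(\fq)$-linear combination of the $\partial/\partial X_i$ that kills $\fq$ and the $y_j$ induces a derivation $S/\fq\to\kappa(\fq)$ vanishing on this subring. As the characteristic is zero, the combination is zero. Hence the rank is at least $n-d$.

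(2) If $K$ has characteristic zero, then $\Omega_{\kappa(\fq)}\otimes K\to\Omega_K$ is injective. So $\omega$ lies in the span of $d\fq$, and (1) applies.

Let $K$ have characteristic $\ell>0$. By Matlis duality, $\Ext^1_S(\Omega_S,S)$ is the dual of $\Tor_1^S(\Omega_S,S^\vee)=0$. Hence derivations of $S/\ell S$ lift to $S$, and we may assume that $C$ is a field. If $\fq$ is maximal, the $\partial/\partial X_i$ and the derivations of $C$, acting on coefficients, suffice. Assume that $\fq$ is not maximal. The element $\omega$ lies in the span $M$ of $d\fq$ and $dt_1,\dots,dt_r$, for some $t_j\in S$ that are $\ell$-independent in $\kappa(\fq)$. Multiplying by the $\ell$-th power of an element of $\fm_S\setminus\fq$, we arrange that $t_j\in\fm_S$.

Put $S'=S[[Y_1,\dots,Y_r]]$ and $J=(Y_1^\ell-t_1,\dots,Y_r^\ell-t_r)$. Then $S'/J$ is finite free over $S$, and $\fq S'+J$ is a prime of height $\Ht\fq+r$. Apply (F4) to this prime. A derivation $\partial'$ of $S'$ sends $Y_j^\ell-t_j$ to $-\partial't_j$, and the derivation $S\to S'/J$ that it induces is an $S'/J$-linear combination of elements of $\Der(S)$. Therefore the forms $\partial\in\Der(S)$ have rank at least $\Ht\fq+r\ge\dim M$ on $M$. So they do not all vanish on $\omega$.
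\end{proof}

\begin{lemma}\label{summand}
Let $I$ be a prime of $S$ such that $S$ and $S/I$ have the same characteristic, and let $W$ be a valuation ring containing $S/I$. Then $\Omega_S\otimes W$ has a free direct summand $F$ of rank $\Ht I$, each element of which has a non-zero multiple in the $W$-span of $dI$.
\end{lemma}

\begin{proof}
Let $I=(f_1,\dots,f_e)$ and $h=\Ht I$. Finitely many of the vectors $(\partial f_1,\dots,\partial f_e)$, with $\partial\in\Der(S)$, generate the $S$-module of all of them. They form a matrix of rank $h$ over $W$ by Lemma~\ref{jacobian}(1). Diagonalize it by invertible row and column operations over $W$. These operations are defined over a finitely generated $S/I$-subalgebra $O\subset W$, which we may take to be normal because $S/I$ is Nagata.

We obtain $\omega_1,\dots,\omega_h\in\Omega_S\otimes O$ in the span of $dI$, non-zero $g_1,\dots,g_h\in O$, and $O$-linear combinations $D_1,\dots,D_h$ of derivations of $S$, such that
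\[
D_i(\omega_j)=\delta_{ij}g_j,\qquad \partial(\omega_j)\in g_jO\quad\text{for all }\partial\in\Der(S).
\]
It is enough to show that $\omega_j=g_j\theta_j$ with $\theta_j\in\Omega_S\otimes O$. Indeed, then $D_i(\theta_j)=\delta_{ij}$, and we take $F=\bigoplus W\theta_j$.

Since $O$ is normal and $\Omega_S$ is flat, divisibility by $g_j$ can be checked after localizing at the height one primes of $O$. So let $O$ be a discrete valuation ring, with uniformizer $\pi$ and residue field $K$. If $\omega_j$ is not divisible by $g_j$, then $\omega_j=\pi^a\omega$, where $g_j\in\pi^{a+1}O$ and the image $\bar\omega\in\Omega_S\otimes K$ is non-zero. Every $\partial\in\Der(S)$ kills $\bar\omega$. If $K$ has characteristic zero, then $\Omega_O$ is torsion-free by (F2). As $\omega_j$ maps to zero in $\Omega_O$, so does $\omega$, and $\bar\omega$ maps to zero in $\Omega_K$. In every characteristic, this contradicts Lemma~\ref{jacobian}(2).
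\end{proof}

\begin{lemma}\label{kernel}
Let $W$ be a valuation ring with algebraically closed fraction field. Let $F\to\Omega_W$ be a linear map with torsion image, where $F$ is free of finite rank $h$. Then its kernel is free of rank $h$.
\end{lemma}

\begin{proof}
In positive characteristic $W$ is perfect, so $\Omega_W=0$. In characteristic zero, put $W_L=W\cap L$ for each subfield $L\subset\overline{\mathbb Q}\subset Q(W)$. By Theorem~\ref{GR}, $\Omega_{W_L}\otimes W$ is a submodule of $\Omega_W$, and for $L=\overline{\mathbb Q}$ it contains all the torsion. So $F$ maps into $\Omega_{W_L}\otimes W$ for some number field $L$. This module is finitely presented, because $W_L$ is a localization of the ring of integers of $L$. Valuation rings are coherent, so the kernel is finitely generated, hence free. Its rank is $h$ since the image is torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
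For any ring map $R\to W$ to a valuation ring, consider the surjection $R[\underline T]=R[T_w\mid w\in W]\to W$ with $T_w\mapsto w$. Let $\fa_R$ and $\fn_R$ be the preimages of $0$ and $\fm_W$, and put
\[
N(R,W)=\fa_R/\fa_R^2,\qquad E(R,W)=\fn_R/\fn_R^2 .
\]
These are functorial in $R\to W$. The module $H_1(\LL_{W/R})$ is the kernel of a map from $N(R,W)$ to a free module, so the two have the same torsion submodule. We also have
\begin{equation}\label{inj}
N(R,W)\otimes W/\fm_W\hookrightarrow E(R,W).
\end{equation}
Indeed, let $a\in\fa_R\cap\fn_R^2$. Finitely generated ideals of $W$ are principal, so $a\equiv t^2u\pmod{\fn_R\fa_R}$ for some $t\in\fn_R$ and $u\in R[\underline T]$. As $\fa_R$ is prime, $tu\in\fa_R$, and thus $a\in\fn_R\fa_R$.

\smallskip
\emph{Passing to $\wh A$.} The ideal $\fm_W(\wh A\otimes_AW)$ is maximal. Let $\fr$ be a minimal prime inside it. By flatness $\fr$ lies over $(0)$ in $W$. It also lies over $(0)$ in $\wh A$, since $\wh A\otimes_AQ(W)$ is flat over $\wh A$. Hence there is a valuation ring $W'$, with algebraically closed fraction field, that dominates both $\wh A$ and $W$.

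Write $\wh A=S/I$, with $S$ as above and of the same characteristic as $A$. Put
\[
h=\Ht I=\dim S-\dim A,\qquad c=\edim A-\dim A .
\]
Apply Theorem~\ref{GR}(1) to the intersection of $W'$ with the prime field. It gives an exact sequence
\[
0\longrightarrow N(S,W')\longrightarrow\Omega_{S[\underline T]}\otimes W'\longrightarrow\Omega_{W'}.
\]
The middle term is flat, and it has as a direct summand the module $F\subset\Omega_S\otimes W'$ of Lemma~\ref{summand}. The image of $F$ in $\Omega_{W'}$ is torsion, so $F'=F\cap N(S,W')$ is free of rank $h$ by Lemma~\ref{kernel}. The quotient $N(S,W')/F'$ is torsion-free, hence flat. By \eqref{inj}, a basis of $F'$ is therefore linearly independent in $E(S,W')$.

The image of $F'$ in $N(\wh A,W')$ is torsion, since $I$ maps to zero there. The kernel of $E(S,W')\to E(\wh A,W')$ is spanned by $I$. Its dimension is at most that of $(I+\fm_S^2)/\fm_S^2$, which is $\dim S-\edim A=h-c$. We conclude that
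\begin{equation}\label{span}
\text{the torsion of $N(\wh A,W')$ spans a subspace of $E(\wh A,W')$ of dimension $\geq c$.}
\end{equation}

\smallskip
\emph{Returning to $A$.} Theorem~\ref{GR}(1) gives $H_1(\LL_{W/A})\otimes_WW'=H_1(\LL_{W'/A})$. By (F2), the sequence
\[
0\longrightarrow H_1(\LL_{W'/A})\longrightarrow H_1(\LL_{W'/\wh A})\longrightarrow\Omega_{\wh A/A}\otimes W'
\]
is exact, and its last term is torsion-free. Hence the torsion of $N(\wh A,W')$ is generated over $W'$ by the image of the torsion of $N(A,W)$. By \eqref{span}, there are $\eta_1,\dots,\eta_c\in\fa_A$ and $g\in A[\underline T]\setminus\fa_A$ such that $g\eta_j\in\fa_A^2$ and the $\eta_j$ are linearly independent in $E(\wh A,W')$.

Let $P\subset A[\underline T]$ be generated by finitely many variables, including all those needed to write the relations $g\eta_j\in\fa_A^2$. Then the $\eta_j$ lie in $\fa^{(2)}$ and are linearly independent in $\fn P_\fn/\fn^2P_\fn$. The closed fiber of $A\to P_\fn$ is regular, so
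\[
\edim P_\fn\le\edim A+(\Ht\fn-\dim A)=c+\Ht\fn .
\]
The desired inequality follows.
\end{proof}

\section{A theorem of Brodmann--Rotthaus type}\label{BR}

In the earlier proofs, resolution or uniformization serves to compare the singularities at a prime with those at its general specializations. The method is due to Brodmann and Rotthaus \cite{BR}. We now make this comparison by means of Theorem~\ref{square}.

\begin{theorem}\label{uniform}
Let $B$ be a Noetherian domain and $\fp$ a prime of $B$. Assume that $B/\fp$ is a $J_2$-ring, that $B_\fp\to\wh{B_\fp}$ is regular, and that $\wh{B_\fm}$ is a domain for all $\fm\in V(\fp)$. Then there exist $0\ne b\in B$ and $s\in B\setminus\fp$ such that $\wh{B_\fm}[b^{-1}]$ is regular for all $\fm\in V(\fp)\setminus V(s)$.
\end{theorem}

We begin with two elementary lemmas.

\begin{lemma}\label{spread}
Let $J\subset\fn$ be ideals of a Noetherian ring $P$, where $\fn$ is prime and $P/\fn$ is a $J_2$-ring. If $\edim\,(P/J)_\fn\le\Ht\fn$, then there is $u\notin\fn$ such that $\edim\,(P/J)_{\fn'}\le\Ht\fn'$ for all $\fn'\in V(\fn)\setminus V(u)$.
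\end{lemma}

\begin{proof}
Choose $u\notin\fn$ such that $(P/\fn)[u^{-1}]$ is regular and $\fn P[u^{-1}]$ is generated by $J$ and $\Ht\fn$ other elements. Then $\fn'P_{\fn'}$ is generated by $J$ and $\Ht\fn+\Ht(\fn'/\fn)\le\Ht\fn'$ other elements.
\end{proof}

\begin{lemma}\label{count}
Let $R$ be a domain that is a quotient of a regular local ring, and let $\fq$ be a prime of $R$. If $\edim R/\fq^{(2)}\le\dim R$, then $R_\fq$ is regular.
\end{lemma}

\begin{proof}
The ring $R/\fq^{(2)}$ is a quotient of a regular local ring $S$ with $\dim S\le\dim R$. Let $\fq'\subset S$ be the preimage of $\fq$. Since $R$ is a catenary local domain,
\[
\edim R_\fq=\edim\,(R/\fq^{(2)})_\fq\le\Ht\fq'\le\dim R-\dim R/\fq=\Ht\fq .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Suppose that the conclusion fails. For each pair $\gamma=(b,s)$ with $b\neq0$ and $s\notin\fp$, choose $\fm_\gamma\in V(\fp)\setminus V(s)$ and a singular prime $Q_\gamma$ of $\wh{B_{\fm_\gamma}}$ with $b\notin Q_\gamma$. Choose also a valuation ring $W_\gamma$, with algebraically closed fraction field, that dominates $\wh{B_{\fm_\gamma}}/Q_\gamma$.

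The sets $\{(b',s')\mid b'\in bB,\ s'\in sB\}$ of such pairs have the finite intersection property. Take an ultrafilter containing them, and let $W$ be the ultraproduct of the $W_\gamma$. It is a valuation ring with algebraically closed fraction field. An element of $W$ is zero, or a unit, exactly when almost all of its components are. By the choice of the ultrafilter, $W$ dominates $B_\fp$.

Theorem~\ref{square}, applied to $B_\fp$, yields $\varphi\colon P=B[T_1,\dots,T_r]\to W$, with kernel $\fa$ and center $\fn\supset\fp$, such that $\edim\,(P/\fa^{(2)})_\fn\le\Ht\fn$. Take $u$ as in Lemma~\ref{spread} for $J=\fa^{(2)}$, and take $g\notin\fa$ with $g\fa^{(2)}\subset\fa^2$. Representatives of the $\varphi(T_i)$ define maps $\varphi_\gamma\colon\wh{B_{\fm_\gamma}}[T_1,\dots,T_r]\to W_\gamma$. As $\fa$ and $\fn$ are finitely generated, we can fix one $\gamma$ for which
\[
\varphi_\gamma(\fa)=0,\qquad\varphi_\gamma(g)\ne0,\qquad\varphi_\gamma(\fn)\subset\fm_{W_\gamma},\qquad\varphi_\gamma(u)\notin\fm_{W_\gamma}.
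\]

Let $R$ be the localization of $\wh{B_{\fm_\gamma}}[T_1,\dots,T_r]$ at $\varphi_\gamma^{-1}(\fm_{W_\gamma})$, and let $\fq$ be the kernel of $R\to W_\gamma$. The prime $\fn'=\fm_R\cap P$ lies over $\fm_\gamma$ and belongs to $V(\fn)\setminus V(u)$. The map $P_{\fn'}\to R$ is flat with $\fn'R=\fm_R$, and $\fa^{(2)}R\subset\fq^{(2)}$ because $g\notin\fq$. Hence
\[
\edim R/\fq^{(2)}\le\edim\,(P/\fa^{(2)})_{\fn'}\le\Ht\fn'=\dim R .
\]
By Lemma~\ref{count}, $R_\fq$ is regular. But it is faithfully flat over the singular local ring $(\wh{B_{\fm_\gamma}})_{Q_\gamma}$, which is impossible.
\end{proof}

\section{The lifting problem}\label{lifting}

We now turn to the main result.

\begin{theorem}[Nishimura--Nishimura, Gabber]\label{main}
If a Noetherian ring $A$ is complete with respect to an ideal $I$ and $A/I$ is quasi-excellent, then $A$ is quasi-excellent.
\end{theorem}

Completeness enters through the following lemma, whose argument goes back to Marot \cite{Mar} and Nishimura \cite{Ni}.

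\begin{lemma}\label{Krull}
Let $A$ be an $x$-adically complete Noetherian subring of a Krull domain $R$, where $x\in A$ is neither zero nor a unit in $R$. If $R/\fP$ is finite over $A$ for each height one prime $\fP$ containing $x$, then $R$ is finite over $A$.
\end{lemma}

\begin{proof}
By \cite[Theorem 12.6]{Ma86}, some $u\in Q(R)$ has order $-1$ at $\fP$ and non-negative order at all other height one primes. Multiplication by $u^n$ embeds $\fP^{(n)}/\fP^{(n+1)}$ in $R/\fP$, so each $R/\fP^{(n)}$ is finite over $A$. The ideal $xR$ is a finite intersection of such symbolic powers, so $R/xR$ is finite over $A$. Since $\bigcap_n x^nR=0$, we conclude by \cite[Theorem 8.4]{Ma86}.
\end{proof}

In the next two statements, $B$ is a Noetherian normal domain, complete with respect to an element $x\ne0$, such that $B/xB$ is quasi-excellent.

Fix an integer $h$, and let $\mathbf P$ stand for either ``normal'' or ``regular''. For an excellent $B$-algebra $R$, let $\Sigma(R)$ be the finite set of minimal primes of the non-$\mathbf P$ locus of $R$ that have height $h$ and lie over $(0)\subset B$. Let $D(R)$ be the product, over $Q\in\Sigma(R)$, of the normalizations of the $R/Q$. The element $x$ is a non-zerodivisor in $D(R)$.

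\begin{lemma}\label{compare}
Let $\fp\subset\fm$ be in $V(x)$, let $P$ be a prime of $\wh{B_\fm}$ over $\fp$, and let $\wt B$ be the completion of $(\wh{B_\fm})_P$. Then
\[
D(\wh{B_\fp})\otimes_{\wh{B_\fp}}\wt B=D(\wt B)=D(\wh{B_\fm})\otimes_{\wh{B_\fm}}\wt B .
\]
\end{lemma}

\begin{proof}
The map $\wh{B_\fm}\to\wt B$ is regular since $\wh{B_\fm}$ is excellent. The map $\wh{B_\fp}\to\wt B$ is flat, and its closed fiber is the completion of a local ring of a formal fiber of $B/xB$. So it is regular by Theorem~\ref{Andre}.

Let $R\to\wt B$ be either map. By (F2) and flatness, $\Sigma(\wt B)$ consists of the minimal primes of the ideals $Q\wt B$ with $Q\in\Sigma(R)$. Put $\mathfrak c=\bigcap_{Q\in\Sigma(R)}Q$. By (F2), $\wt B/\mathfrak c\wt B$ is reduced and $D(R)\otimes_R\wt B$ is normal. The latter is finite over the former and lies in its total ring of fractions, so it is the normalization.
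\end{proof}

The following proposition is a variant of Rotthaus' Hilfssatz \cite{Ro80}.

\begin{proposition}\label{finite}
If the set
\[
\Delta=\{\fp\in V(x)\mid \dim\wh{B_\fp}/Q=1\text{ for some }Q\in\Sigma(\wh{B_\fp})\}
\]
is finite, then $\Sigma(\wh{B_\fm})$ is empty for every $\fm\in V(x)$.
\end{proposition}

\begin{proof}
Each $D(\wh{B_\fp})$ is a product of complete normal local domains containing $B$, in which $x$ is a non-unit. Let $W_1,\dots,W_r$ be all the one-dimensional factors that occur as $\fp$ runs through $\Delta$. They are discrete valuation rings. Put
\[
B'=\{\beta\in B[x^{-1}]\mid\beta\in W_j\text{ for all }j\}.
\]

\begin{claim}\label{c1}
For every $\fm\in V(x)$, the map $B[x^{-1}]\to D(\wh{B_\fm})[x^{-1}]$ sends $B'$ into $D(\wh{B_\fm})$.
\end{claim}

Since $D=D(\wh{B_\fm})$ is normal, it suffices to check this in $\wh{D_\fP}$ for each height one prime $\fP$ containing $x$. Let $P\subset\wh{B_\fm}$ and $\fp\subset B$ be the contractions of $\fP$. Then $\wh{D_\fP}$ is a factor of $D\otimes\wt B$. By Lemma~\ref{compare}, it is flat and local over one of the factors of $D(\wh{B_\fp})$. That factor has dimension at most one and contains the non-zero non-unit $x$, so it is some $W_j$. The claim follows.

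If $r=0$, then $x^{-1}\in B'$, and Claim~\ref{c1} gives $D(\wh{B_\fm})=0$, as desired. We assume $r>0$ and derive a contradiction.

\begin{claim}\label{c2}
The image of $B'$ in the residue field $k_j$ of $W_j$ is finite over $B$.
\end{claim}

Let $\fp\in\Delta$ be the center of $W_j$. The field $k_j$ is finite over $\kappa(\fp)$, and $B/\fp$ is Nagata. So it suffices to show that the residue $\bar\beta\in k_j$ of any $\beta\in B'$ is integral over $B_\fm$ for each maximal ideal $\fm\supset\fp$.

Let $\fr$ be a prime of the Noetherian ring $k_j\otimes_B\wh{B_\fm}$, and let $P$ be its contraction to $\wh{B_\fm}$. The maps $D(\wh{B_\fp})\to k_j\to\kappa(\fr)$ and $\wt B\to\kappa(P)\to\kappa(\fr)$ agree on $\wh{B_\fp}$. By Lemma~\ref{compare} they define a map $D(\wt B)\to\kappa(\fr)$, which sends $\beta$ to the class of $\bar\beta\otimes1$. By Claim~\ref{c1}, $\beta\in D(\wt B)$ comes from $D(\wh{B_\fm})$, so this class is integral over $\wh{B_\fm}$. Letting $\fr$ run through the minimal primes, we see that $\bar\beta\otimes1$ is integral over $\wh{B_\fm}$. Thus $B_\fm[\bar\beta]\otimes_{B_\fm}\wh{B_\fm}$ is finite over $\wh{B_\fm}$, and $B_\fm[\bar\beta]$ is finite over $B_\fm$ by faithful flatness. This proves the claim.

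The ring $B'$ is a Krull domain, being the intersection of $B[x^{-1}]$ with the discrete valuation rings $W_j\cap Q(B)$. Each of its height one primes containing $x$ is the center of some $W_j$ \cite[Theorem 12.3]{Ma86}. By Claim~\ref{c2} and Lemma~\ref{Krull}, $B'$ is finite over $B$. Hence $B'=B$, since $B$ is normal.

On the other hand, $B$ is regular in codimension one, so the primes in $\Delta$ have height at least two. Choose $a$ in all of them but outside some minimal prime of $xB$. For large $n$, the element $a^n/x$ lies in $B'$ and not in $B$. This is the contradiction we wanted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\mbox{}

\smallskip\noindent
\textbf{Step 1.} \emph{Reductions.}

Completeness passes to smaller ideals and to quotient rings. By induction on the number of generators of $I$, we may therefore assume that $I=(x)$. Suppose that $A$ is not quasi-excellent. Dividing by an ideal that is maximal with non-quasi-excellent quotient, we may assume that all proper quotients of $A$ are quasi-excellent. Then $x\ne0$, and $A$ is a domain by (F1).

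For a finite extension $L$ of $Q(A)$, let $B_L$ be the integral closure of $A$ in $L$. It is a Krull domain by (F3). If a prime $\fP\subset B_L$ contains $x$, then $B_L/\fP$ is finite over $A$, by (F3) and because $A/xA$ is Nagata. So $B_L$ is finite over $A$ by Lemma~\ref{Krull}. It follows that $B_L$ is $x$-adically complete and that its proper quotients are quasi-excellent. In particular, Proposition~\ref{finite} applies to $B_L$, and the formal fibers of $A$ and $B_L$ over non-zero primes are geometrically regular.

Let $R$ be $A$ or some $B_L$, let $\fp\in V(xR)$, and let $L'$ be a finite extension of $Q(R)$. Then
\begin{equation}\label{fiber}
\wh{R_\fp}\otimes_RL'=\prod_{\fp'}\wh{(B_{L'})_{\fp'}}\otimes_{B_{L'}}L',
\end{equation}
where $\fp'$ runs through the primes of $B_{L'}$ over $\fp$. These satisfy $\Ht\fp'\le\Ht\fp$.

\smallskip\noindent
\textbf{Step 2.} \emph{For $B=B_L$ and $\fm\in V(xB)$, the ring $\wh{B_\fm}$ is a normal domain.}

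By Serre's criterion, a minimal prime $Q$ of the non-normal locus of $\wh{B_\fm}$ is a singular point of depth at most one. Then $B_{Q\cap B}$ has depth at most one, so it is regular. Hence the formal fiber through $Q$ is singular, which forces $Q\cap B=(0)$. By Proposition~\ref{finite} with $\mathbf P=$ normal, it suffices to show that $\Delta$ is finite for each $h$.

For each minimal prime $\fq$ of $xB$, Lemma~\ref{spread} with $J=0$ gives $u\notin\fq$ such that $B$ is regular on $V(\fq)\setminus V(u)$. No height one prime contains $\fq+uB$, so we can choose $y_\fq\in\fq+uB$ that is a non-zerodivisor on $B/xB$.

Let $\fp\in\Delta$, with $Q$ as in the definition of $\Delta$. Then $B_\fp$ is singular, so $\fp$ contains some $y_\fq$. Moreover, by \cite[Tag 0FCC]{St},
\[
\depth B_\fp=\depth\wh{B_\fp}\le\depth\,(\wh{B_\fp})_Q+\dim\wh{B_\fp}/Q\le2 .
\]
So $\fp$ is an associated prime of $B/(x,y_\fq)$. Hence $\Delta$ is finite.

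\smallskip\noindent
\textbf{Step 3.} \emph{For $B=B_L$ and $\fm\in V(xB)$, the ring $\wh{B_\fm}$ is regular at every prime over $(0)$.}

Otherwise, among all $L$ and $\fm$, choose a singular prime of $\wh{B_\fm}$ over $(0)$ whose height $h$ is as small as possible. It belongs to $\Sigma(\wh{B_\fm})$ for $\mathbf P=$ regular, so $\Delta$ is infinite by Proposition~\ref{finite}. The completions are catenary domains by Step~2, so every member of $\Delta$ has height $h+1$.

Let $V(\fp)$ be an irreducible component of the closure of $\Delta$ that contains infinitely many members of $\Delta$. Then $x\in\fp$ and $\Ht\fp\le h$. For $R=B$, all primes of the right side of \eqref{fiber} have height less than $h$, so they are regular points by the choice of $h$. Hence $B_\fp\to\wh{B_\fp}$ is regular.

Theorem~\ref{uniform} now provides $b$ and $s$. Since $\Delta\cap V(\fp)$ is dense in $V(\fp)$, it has a member $\fm'$ with $s\notin\fm'$. Then $\wh{B_{\fm'}}[b^{-1}]$ is regular, although $\wh{B_{\fm'}}$ has a singular prime over $(0)$. This contradiction completes Step~3.

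\smallskip\noindent
\textbf{Step 4.} \emph{Conclusion.}

By Step~3 and \eqref{fiber}, the map $R_\fp\to\wh{R_\fp}$ is regular for $R=A$ or $B_L$ and all $\fp\in V(xR)$. Every maximal ideal of $R$ contains $x$, so $A$ is a $G$-ring by (F1).

Furthermore, Theorem~\ref{uniform} now applies to $B=B_L$ and every $\fp\in V(xB)$. By Noetherian induction, $V(xB)$ is covered by finitely many of the resulting sets $V(\fp)\setminus V(s)$. Let $b\neq0$ be the product of the corresponding elements. Then $\wh{B_\fm}[b^{-1}]$ is regular for every maximal ideal $\fm$, and so $B[b^{-1}]$ is regular. This verifies the condition of (F1) for the zero ideal of $A$. For the other primes it holds because proper quotients of $A$ are quasi-excellent.

Thus $A$ is a $G$-ring and a $J_2$-ring, contrary to our supposition.
\end{proof}

\appendix
\section{Completions, and comparison with earlier work}\label{app}

We first deduce Main Theorem~\ref{MT2}. The quasi-excellent case is immediate from Theorem~\ref{main}. If $A$ is universally catenary, then so is $A[[X_1,\dots,X_n]]$ by a theorem of Seydi (see \cite[Expos\'e I, \S 9]{ILO}). Every ideal-adic completion of $A$ is a quotient of such a ring, so the excellent case follows.

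Several ideas in \S~\ref{lifting} are borrowed. The idea of normalizing the singular locus of the completions, and of using finiteness of $\Delta$ to make it algebraic, is due to Rotthaus \cite{Ro80}. Comparing completions through Andr\'e's theorem also follows her work \cite{Ro79}. Step~2 is a special case of \cite[Theorem A]{NN}. The reductions of Step~1 and the choice of a minimal height in Step~3 are taken from the argument of Nishimura--Nishimura and Gabber, as presented in \cite{KS}.

In \S~\ref{BR}, Lemma~\ref{spread} is a familiar argument about regular loci, and the ultraproduct is a way of using the quasi-compactness of the Zariski--Riemann space. Measuring singularities by torsion differentials along a valuation is familiar from N\'eron's smoothening. As far as we know, Theorem~\ref{square} and its use in Theorem~\ref{uniform} are new.

The table shows what becomes of the results quoted in \cite{KS}. Theorem~\ref{GR} is the only substantial input that we add.

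\begin{center}
\medskip
\begin{tabular}{|l|l|}
\hline
Quoted in \cite{KS} & In this paper\\
\hline\hline
Weak local uniformization \cite{ILO} & not used; replaced by Theorem~\ref{square}\\ \hline
Rotthaus' Hilfssatz \cite{Ro80} & variant proved in Proposition~\ref{finite}\\ \hline
Semi-local lifting of $G$-rings \cite{Ro79} & not used; Theorem~\ref{Andre} suffices\\ \hline
Lifting of Nagata $Z$-rings \cite{NN} & required case proved in Step~2\\ \hline
Lifting of Nagata rings \cite{Mar} & required case proved in Step~1\\ \hline
Finite descent of quasi-excellence \cite{Gre} & not used\\ \hline
\end{tabular}
\end{center}

\end{document}
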